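\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Da}{\mathcal{D}\alpha}

\begin{document}

\title{Twist-3 distribution amplitudes of the pion and kaon beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiative corrections to the twist-3 distribution amplitudes of the pion and kaon are derived in the $\MS$ scheme. With $a=\alpha_s/4\pi$, we find that
(i) the relations between the two- and three-particle amplitudes have $O(\alpha_s)$ corrections, which we obtain for all moments; in particular $\phi_p$ gains the term $aC_F[\ln^2(u/\bar u)-\pi^2/3]$;
(ii) the ratio of the normalization constants is fixed to all orders by anomalous dimensions, and in the chiral limit $m_0^\sigma/m_0^p=1+16a/3+(340-8n_f)a^2/9+\cdots$;
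(iii) the three-particle amplitude mixes at two loops with the pseudoscalar density, and this mixing has a closed form for all conformal spins;
(iv) in the chiral limit the mixing dominates at large scales, so that the moments differ from their conformal values by $\alpha_s$ times calculable numbers, and the three-particle amplitude does not tend to $360\alpha_1\alpha_2\alpha_3^2$.
At 1 GeV the correction to $\langle\xi_p^2\rangle$ is as large as the whole quark-gluon contribution.
\\
PACS number(s): 12.38.Bx, 11.55.Hx, 11.10.Hi
\end{abstract}

\maketitle

\section{Introduction}

Distribution amplitudes carry the non-perturbative information needed in the QCD description of hard exclusive processes. The twist-3 amplitudes of the pion and kaon give power corrections, but these are chirally enhanced and often compete with the leading term. The evolution of the twist-2 amplitude is known to three loops \cite{three}, while the twist-3 amplitudes are still used at leading order (see, e.g., Ref.~\cite{HW}).

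Let $n^2=0$, $k_+=n\cdot k$, $D_\mu=\partial_\mu-igA_\mu$ and $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. We take $q=d$ for $\pi^+$ and $q=s$ for $K^+$, and write $\psi$ for $i\gamma_5$ times the $u$-quark field. With straight Wilson lines understood, the operators are
\begin{align}
S&=\bar q(z_1n)\psi(z_2n), & T_{\mu\nu}&=\bar q(x)\gamma_{\mu\nu}\psi(y),\nonumber\\
A&=\bar q(z_1n)\slashed n\,\psi(z_2n), & O&=\bar q(z_1n)\gamma_{+\nu}\,gG_+{}^{\nu}(z_3n)\psi(z_2n).
\end{align}
For a meson of momentum $P$, mass $m$ and decay constant $f$, and for $x=z_1n$, $y=z_2n$, $z_{12}=z_1-z_2$, $\bar u=1-u$,
\begin{align}
\langle0|S|P\rangle&=fm_0^p\int_0^1du\,e^{-iP_+(\bar uz_1+uz_2)}\phi_p(u),\nonumber\\
\langle0|T_{\mu\nu}|P\rangle&=-\frac i6fm_0^\sigma z_{12}(P_\mu n_\nu-P_\nu n_\mu)\int_0^1du\,e^{-iP_+(\bar uz_1+uz_2)}\phi_\sigma(u),\nonumber\\
\langle0|A|P\rangle&=-fP_+\int_0^1du\,e^{-iP_+(\bar uz_1+uz_2)}\phi_2(u),\nonumber\\
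\langle0|O|P\rangle&=2if_3P_+^2\int\Da\,e^{-iP_+(\alpha_2z_1+\alpha_1z_2+\alpha_3z_3)}\phi_3(\alpha).
\label{def}
\end{align}
Here $\Da=d\alpha_1d\alpha_2d\alpha_3\,\delta(1-\sum\alpha_i)$. All amplitudes are normalized to one, $\phi_2$ has twist two, and $m_0^p=m^2/(m_u+m_q)$. We also use
\begin{equation}
\eta=\frac{f_3}{fm_0^p},\qquad
\Psi=\eta\,\phi_3=360\,\eta\,\alpha_1\alpha_2\alpha_3^2\Big[1+\frac\omega2(7\alpha_3-3)+\cdots\Big],\qquad
\tilde\phi_\sigma=\frac{m_0^\sigma}{m_0^p}\phi_\sigma .
\end{equation}

Huang, Zhou and Wu \cite{HZW} estimated the first moments of $\phi_{p,\sigma}$ from leading-order QCD sum rules, with 30--40\% uncertainty, and found $m_0^\sigma/m_0^p\approx0.7$. Those sum rules were revisited in Ref.~\cite{Zhong}. The most complete description is that of Ball, Braun and Lenz \cite{BBL}, which builds on Refs.~\cite{ZZC,BF}. There $\phi_{p,\sigma}$ are expressed through $\phi_3$ by the four-dimensional equations of motion, and $\phi_3$ evolves at one loop. In the chiral limit this gives $m_0^\sigma=m_0^p$, $\eta\propto\alpha_s^{91/(9\beta_0)}$ with $\beta_0=11-2n_f/3$, and $\omega\to0$ at large scales. Radiative corrections to the correlator for $\phi_p$ were computed by Mikhailov and Volchanskiy \cite{MV}. Feldmann and Bell \cite{FB} noted that the equations of motion apply to bare amplitudes and depend on the dimension of space-time. They absorbed this dependence, for the norm, into the definition of $\phi_\sigma$.

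In this paper we go beyond this description in two ways. First, we derive the relations obeyed by the minimally subtracted amplitudes. They differ from the tree-level ones because taking a trace does not commute with subtraction, as is known for the energy-momentum tensor \cite{HRT}. Second, we determine the two-loop mixing of $O$ with the pseudoscalar density. For this we carry over to twist three the method of Braun, Chetyrkin and Manashov \cite{BCM}, which descends from M\"uller's use of conformal symmetry at twist two \cite{Muller}. To our knowledge neither result has been obtained before.

The moments for the pion are treated in Sec.~II. Quark masses and the all-order normalization are the subject of Sec.~III. In Sec.~IV we give the $O(\alpha_s)$ sum rules and derive the two-loop mixing from them. Numerical values follow in Sec.~V and a summary in Sec.~VI.

\section{Radiative corrections to the moments of $\phi_p^\pi$ and $\phi_\sigma^\pi$ of the pion}

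We work in $d=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$, as is allowed for flavor non-singlet operators. Differentiating the Wilson line, and using the Dirac equation and $\gamma_\mu\slashed n=n_\mu+\gamma_{\mu+}$, one obtains the identities \cite{BB,BF}
\begin{align}
\frac{\partial S}{\partial z_1}+\frac{\partial T_{\mu+}}{\partial x_\mu}&=iz_{12}\int_0^1dt\,t\,O+im_qA,\nonumber\\
\frac{\partial S}{\partial z_2}-\frac{\partial T_{\mu+}}{\partial y_\mu}&=-iz_{12}\int_0^1dt\,\bar t\,O+im_uA,
\label{eom}
\end{align}
where $z_3=tz_1+\bar tz_2$. They hold for bare operators in any $d$.

The dimension enters through the matrix element. Lorentz invariance gives $\langle T_{\mu\nu}\rangle=[P_\mu(x-y)_\nu-P_\nu(x-y)_\mu]F$, so on the light cone
\begin{equation}
\frac{\partial\langle T_{\mu+}\rangle}{\partial x_\mu}=-P_+(d-1+z_{12}\partial_{z_1})F,\qquad
\frac{\partial\langle T_{\mu+}\rangle}{\partial y_\mu}=P_+(d-1-z_{12}\partial_{z_2})F .
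\end{equation}
Let $p_n$, $\sigma_n$ and $w_n$ be the moments in $\xi=2u-1$ of $\phi_p$, $\tilde\phi_\sigma$ and $\phi_2$. Thus $\langle\xi_p^n\rangle=p_n$, $\langle\xi_\sigma^n\rangle=\sigma_n/\sigma_0$ and $\sigma_0=m_0^\sigma/m_0^p$. Define also
\begin{equation}
\{r_n,s_n\}=\frac12\int_{-1}^1dv\,\{1,v\}\int\Da\,(\alpha_1-\alpha_2-v\alpha_3)^n\,\Psi,\qquad
\rho_\pm=\frac{m_u\pm m_q}{m_0^p}.
\end{equation}
Expanding the difference and the sum of Eqs.~(\ref{eom}) in $z_{12}$ gives, for bare moments,
\begin{align}
p_{n+1}&=n\Big(\frac13\sigma_{n-1}+4r_{n-1}\Big)+\rho_-w_n,\label{R1}\\
\sigma_n&=\frac{3}{n+3-2\epsilon}\,\big(p_n+4n\,s_{n-1}-\rho_+w_n\big).\label{R2}
\end{align}
At $\epsilon=0$ these are the relations of Ref.~\cite{BBL}. Equation (\ref{R1}) comes from an operator identity with $d$-independent coefficients, in which $T_{\mu+}$ is contracted only with the total momentum. It therefore survives minimal subtraction, and we use it to obtain $\sigma_n$ from $p_n$. Equation (\ref{R2}) does not survive.

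To renormalize it we need a basis. A chiral-odd operator of spin $N$ and dimension $N+3$ has the Dirac structure $1$ or $\gamma_{+\mu}$, since a longer antisymmetric product would need too many derivatives. There are thus no evanescent operators. With the Dirac equation every such operator reduces, with $d$-independent coefficients, to total derivatives of $S_k=\bar q(i\overleftrightarrow D_+)^k\psi$ and to the local operators contained in $O$ and $m_{u,q}A$. Minimal subtraction refers to this basis, with the index $\nu$ of $O$ contracted before subtraction. Total derivatives are left implicit below.

Let $X$ collect $S_0$ and the local operators in $O$ and $m_{u,q}A$, and let $S$ now stand for the vector $(S_N)$. The recursion (\ref{R1}), (\ref{R2}) defines a matrix $C(\epsilon)$ such that
\begin{equation}
W=S-C(\epsilon)X
\end{equation}
has vanishing matrix elements in a spinless meson.

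The operators $W_N$ mix only among themselves. To see this, decompose
\begin{equation*}
\bar q\gamma_{\mu+}(i\overleftrightarrow D_+)^{N-1}\psi=V_\mu+n_\mu Y ,
\end{equation*}
where $V_\mu$ is the traceless twist-2 transversity operator and $Y$ is proportional to the trace. The sum of Eqs.~(\ref{eom}) expresses $Y$ in our basis, and their difference does the same for $\partial^\mu V_\mu+\partial_+Y$. The resulting expression for $\partial^\mu V_\mu$ is the combination that Eqs.~(\ref{R1}) and (\ref{R2}) set to zero. Hence the $W_N$ span the same space as the divergences of the twist-2 operators, and this space is closed under renormalization.

It follows that $(1+aE/\epsilon)W$ is finite at one loop, where $E$ is the two-quark block of the anomalous dimension of $S$. This block is diagonal on the Legendre polynomials $C_N^{1/2}(\xi)$, with eigenvalues \cite{MV}
\begin{equation}
E_N=C_F(4h_N-3),\qquad h_N=1+\frac12+\cdots+\frac1N,\qquad h_0=0 .
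\end{equation}
As the argument requires, these are the transversity anomalous dimensions. The operators $X$ also close at one loop, $[X]=(1+a\Gamma/\epsilon)X$, where brackets denote renormalized operators. Now consider
\begin{align}
[S]&=\Big(1+\frac{aE}\epsilon\Big)\big(S-C(0)X\big)+C(0)[X]\nonumber\\
&=\Big(1+\frac{aE}\epsilon\Big)W+C(0)[X]+\Big(1+\frac{aE}\epsilon\Big)\big(C(\epsilon)-C(0)\big)\Big(1-\frac{a\Gamma}\epsilon\Big)[X].
\end{align}
The first line is $S$ plus pure poles, and the second is finite to $O(a)$. So this is the $\MS$ operator. Taking the matrix element and letting $\epsilon\to0$, we obtain for all moments
\begin{equation}
p=\big[\,C(0)+a\,(EC'-C'\Gamma)\,\big]\langle X\rangle+O(a^2),\qquad C'=\frac{dC}{d\epsilon}\Big|_{\epsilon=0},
\label{master}
\end{equation}
where $\langle X\rangle=(1,\Psi,\rho_\pm w_n)$ are the renormalized quantities. Both $E$ and $\Gamma$ may be shifted by $3C_F$, which accounts for the division by $fm_0^p$. We put $\hat E=E+3C_F$.

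In the chiral limit the shifted $\Gamma$ vanishes on the first entry. On $\Psi$ it is the known kernel \cite{BKM}
\begin{equation}
\HH=N_c\HH_0-\frac{\HH_1}{N_c},\qquad
\HH_0=\sum_{i=1,2}\big(\cH^0_{i3}-2\cH^+_{i3}\big),\qquad
\HH_1=\cH^0_{12}+2\cH^-_{13}+2\cH^-_{23}.
\label{H}
\end{equation}
If the conformal spin of a pair exceeds its minimum by $l$, the eigenvalues are
\begin{gather}
\cH^0_{i3}=h_{l+1}+h_{l+2},\qquad \cH^0_{12}=2h_{l+1},\nonumber\\
\cH^+_{i3}=\frac1{(l+1)(l+3)},\qquad \cH^-_{i3}=\frac{(-1)^l}{(l+1)(l+2)(l+3)} .
\label{eig}
\end{gather}
For $N_c=3$ the eigenvalue of $\HH$ is $91/9$ on $\eta$ and $140/9$ on $\eta\omega$, in agreement with Ref.~\cite{BBL}.

Write the solution of the recursion as $c(\epsilon)+K(\epsilon)\Psi$. Since $c_{n+2}=(n+1)c_n/(n+3-2\epsilon)$, the $c_n$ are the moments of the normalized function $(u\bar u)^{-\epsilon}$. Hence $c'$ corresponds to $-(\ln u\bar u+2)$. For even $N\ge2$, the Legendre equation and integration by parts give
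\begin{equation}
-\int_0^1du\,C_N^{1/2}\ln u\bar u=\frac2{N(N+1)},\qquad
\int_0^1du\,C_N^{1/2}\ln^2\frac u{\bar u}=\frac{8h_N}{N(N+1)} .
\end{equation}
Since $\hat E_N=4C_Fh_N$, the term $\hat Ec'$ can be summed. Equation (\ref{master}) becomes
\begin{equation}
\phi_p=1+K(0)\Psi+aC_F\Big[\ln^2\frac u{\bar u}-\frac{\pi^2}3\Big]+a\big(\hat EK'-K'\HH\big)\Psi+O(a^2).
\label{phip}
\end{equation}
For the $\Psi$-independent part Eq.~(\ref{R1}) reads $\tilde\phi_\sigma'=-6\xi\phi_p$, which gives
\begin{equation}
\tilde\phi_\sigma\big|_{\Psi=0}=6u\bar u+6aC_F\Big[u\bar u\Big(\ln^2\frac u{\bar u}-\frac{\pi^2}3\Big)-2u\ln u-2\bar u\ln\bar u\Big]+O(a^2).
\label{phis}
\end{equation}

For the lowest moments one has $r_0=\eta$, $s_1=-\eta(1/7+\omega/28)$, $(K'\Psi)_2=0$, $(K'\Psi)_4=\frac6{25}(4\eta+8s_1)$ and $\hat E_4=100/9$. To $O(a)$ the results are
\begin{align}
\sigma_0&=1+\frac{16}3a,\qquad p_2=\frac13+4\eta+\frac{16}9a,\qquad p_4=\sigma_2+12r_2,\nonumber\\
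\sigma_2&=\frac15+\frac{12}7\eta-\frac6{35}\eta\omega+a\Big(\frac{16}9+\frac{24}{35}\eta+\frac{32}{105}\eta\omega\Big).
\label{low}
\end{align}

\section{Radiative corrections to the moments of $\phi_p^K$ and $\phi_\sigma^K$ of the kaon}

Equation (\ref{master}) already contains the quark masses. The first moment $p_1=\rho_-$ follows from Eq.~(\ref{R1}) alone and is not corrected. For the next odd moment the recursion gives $(C'\langle X\rangle)_3=(\rho_--\rho_+w_1)/4$. Here $\hat E_3=22C_F/3$, while the shifted $\Gamma$ is $6C_F$ on $\rho_-$ and $26C_F/3$ on $\rho_+w_1$. The correction to $p_3$ is therefore $aC_F(\rho_-+\rho_+w_1)/3$, and
\begin{equation}
\sigma_1=\frac34(\rho_--\rho_+w_1)+\frac23a\,(\rho_-+\rho_+w_1)+O(a^2).
\label{s1}
\end{equation}

The normalization can be found to all orders. Let $\Sigma$ be the operator with matrix element $\sigma_0$. By Eq.~(\ref{R1}) it can replace $S_2$ in the basis without affecting minimal subtraction. Let $B$ be the mass operator with matrix element $\rho_+$. Then
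\begin{equation}
\Sigma-\kappa(\epsilon)(S_0-B),\qquad \kappa(\epsilon)=\frac1{1-2\epsilon/3},
\end{equation}
is proportional to the divergence of the transversity operator with one derivative. It is renormalized by a single factor $Z_T$, with anomalous dimension $\gamma_T$. The anomalous dimensions of $S_0$ and $B$ are $-\gamma_m$ and $\gamma_m$, where $\gamma_m$ is that of the quark mass. Hence $Z_TS_0=Z_+[S_0]$ and $Z_TB=Z_-[B]$, with
\begin{equation}
Z_\pm(\epsilon)=\exp\int_0^a\frac{da'}{a'}\,\frac{\gamma_T(a')\pm\gamma_m(a')}{\epsilon+\beta_0a'+\beta_1a'^2+\cdots}.
\end{equation}

At each order in $a$, split $\kappa Z_\pm$ into its pole part and its regular part. The operator
\begin{equation*}
Z_T\Sigma-(\kappa Z_+)_{\rm pole}[S_0]+(\kappa Z_-)_{\rm pole}[B]
\end{equation*}
is $\Sigma$ plus pure poles. It also equals the finite operator
\begin{equation*}
Z_T\big(\Sigma-\kappa(S_0-B)\big)+(\kappa Z_+)_{\rm reg}[S_0]-(\kappa Z_-)_{\rm reg}[B],
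\end{equation*}
so it is $[\Sigma]$. The first term has zero matrix element. For $Z=\sum_kz_k\epsilon^{-k}$, the $\epsilon^0$ coefficient of $\kappa Z$ is $\sum_kz_k(2/3)^k=Z(3/2)$. We conclude that, for both mesons and to all orders,
\begin{equation}
\frac{m_0^\sigma}{m_0^p}=Z_+(\tfrac32)-\rho_+Z_-(\tfrac32),\qquad
\langle\xi_p^2\rangle=\frac13\,\frac{m_0^\sigma}{m_0^p}+4\eta+\rho_-w_1 .
\label{norm}
\end{equation}
With $\gamma_T=4a+(62-4n_f)a^2+\cdots$ \cite{Gracey} and $\gamma_m=4a+(202/3-20n_f/9)a^2+\cdots$ \cite{Tarrach},
\begin{equation}
Z_+(\tfrac32)=1+\frac{16}3a+\frac{340-8n_f}9a^2+\cdots,\qquad
Z_-(\tfrac32)=1-\frac{16}{27}(3+n_f)a^2+\cdots .
\label{Zpm}
\end{equation}

\section{QCD sum rules and the evolution of the three-particle amplitude}

\subsection{The sum rules at order $\alpha_s$}

Consider the correlators of $S$, $T_{\mu\nu}$ and $O$ with $S_0^\dagger$ for massless quarks. Their discontinuities in $s=P^2$ have the Lorentz structure (\ref{def}) and receive no contribution from contact terms. Dividing by the discontinuity of $\langle S_0S_0^\dagger\rangle$ therefore defines amplitudes to which Sec.~II applies.

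The correlator of $O$ is the one used in the non-diagonal sum rules of Refs.~\cite{ZZC,BBL}. We rederive its perturbative part, because both its shape and its normalization are needed. At order $g^2$ the two-particle cut vanishes. The loop in which the gluon is absorbed by a quark of momentum $k$ is scaleless on shell, and its ultraviolet pole is proportional to $\slashed n\slashed k$.

On the three-particle cut let $k_1,k_2,k_3$ be the momenta of the quark, antiquark and gluon, and $s_{ij}=2k_i\cdot k_j$. For a polarization with $e_+=0$ the vertex of $O$ is $-igt^ak_{3+}\slashed n\slashed e$. Emission from the quark gives $-gt^a\slashed e^*(\slashed k_1+\slashed k_3)/s_{13}$. The sum over spins and colors is $ig^2C_FN_ck_{3+}(\tau_1+\tau_2)$, where $\tau_2$ follows from $\tau_1$ by $1\leftrightarrow2$ and
\begin{align}
\tau_1&=\sum_e\frac{{\rm Tr}\big[\slashed k_2\slashed n\slashed e\slashed k_1\slashed e^*(\slashed k_1+\slashed k_3)\big]}{s_{13}}
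=4P_+\alpha_1\frac{\alpha_3s_{12}-\alpha_1s_{23}+\alpha_2s_{13}}{\alpha_3s_{13}}\nonumber\\
&=8P_+\frac{\alpha_1\alpha_2}{\alpha_3}\,\frac{{\bf b}_{12}\cdot{\bf b}_{13}}{{\bf b}_{13}^2}.
\end{align}
Here ${\bf b}_{ij}={\bf k}_{i\perp}/\alpha_i-{\bf k}_{j\perp}/\alpha_j$ and $s_{ij}=\alpha_i\alpha_j{\bf b}_{ij}^2$.

Put ${\bf b}_{12}={\bf b}+(\alpha_3/\bar\alpha_2){\bf b}_{13}$. At fixed $\alpha_i$ the invariant $s$ depends only on ${\bf b}^2$ and ${\bf b}_{13}^2$. The integral converges, and averaging over the direction of ${\bf b}$ gives $\tau_1\to8P_+\alpha_1\alpha_2/\bar\alpha_2$. The phase space is $s\,\Da/(128\pi^3)$, and the corresponding cut of $\langle S_0S_0^\dagger\rangle$ is $N_cs/4\pi$. The ratio is $2iP_+^2\Psi$, with
\begin{equation}
\Psi=a\chi,\qquad \chi=2C_F\chi_0,\qquad
\chi_0=\alpha_1\alpha_2\alpha_3\Big(\frac1{\bar\alpha_1}+\frac1{\bar\alpha_2}\Big).
\label{chi}
\end{equation}

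To find $K(0)\Psi$, write $r_n$ and $s_n$ as the moments of
\begin{equation*}
\{g_0,g_1\}=\int_0^ud\alpha_1\int_0^{\bar u}d\alpha_2\,\{1,v\}\frac{\Psi}{\alpha_3},\qquad v=\frac{\alpha_1-\alpha_2-\xi}{\alpha_3}.
\end{equation*}
At $\epsilon=0$, Eqs.~(\ref{R1}) and (\ref{R2}) then read
\begin{equation}
\xi\phi_p+\tfrac16\tilde\phi_\sigma'=-2g_0',\qquad
\phi_p-\tfrac23\tilde\phi_\sigma+\tfrac16\xi\tilde\phi_\sigma'=2g_1' .
\end{equation}
For the function (\ref{chi}) one finds
\begin{equation*}
g_0=-aC_F(u\bar u+u^2\ln u+\bar u^2\ln\bar u),\qquad
g_1'=-aC_F(6u\bar u+2u\ln u+2\bar u\ln\bar u).
\end{equation*}
Substitution shows that the solution of zero norm is
\begin{equation*}
\delta\phi_p=-aC_F(\ln u\bar u+2),\qquad
\delta\tilde\phi_\sigma=6aC_F(u\bar u-u\bar u\ln u\bar u+2u^2\ln u+2\bar u^2\ln\bar u).
\end{equation*}
We add Eqs.~(\ref{phip}) and (\ref{phis}), and multiply by the known factor $1+aC_F[17-6\ln(s/\mu^2)]$ of $\langle S_0S_0^\dagger\rangle$ \cite{Becchi}. The spectral densities are
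\begin{align}
\varrho_p&=\frac{3s}{8\pi^2}\Big\{1+aC_F\Big[15-\frac{\pi^2}3+\ln^2\frac u{\bar u}-\ln u\bar u-6\ln\frac s{\mu^2}\Big]\Big\},\label{rp}\\
\varrho_\sigma&=\frac{3s}{8\pi^2}\,6u\bar u\Big\{1+aC_F\Big[18-\frac{\pi^2}3+\ln^2\frac u{\bar u}-3\ln u\bar u-6\ln\frac s{\mu^2}\Big]\Big\}.\label{rs}
\end{align}
Their moments supply the $O(\alpha_s)$ perturbative terms for all the massless sum rules of Ref.~\cite{HZW}.

Equation (\ref{rp}) can be tested against the direct two-loop calculation of the correlator of two non-local scalar vertices, Eq.~(2.21c) of Ref.~\cite{MV}. Its single-logarithmic term consists of $\delta(u-y)(3\ln u\bar u-11)$ and of plus distributions built from
\begin{equation*}
g(u,y)=\frac{\theta(y-u)}{y-u}\Big[\ln(y-u)+\ln\frac uy-\frac uy\Big]+(u,y\to\bar u,\bar y).
\end{equation*}
Integrated over $y$, the plus distributions give
\begin{equation}
2\int_0^1dy\,[g(u,y)-g(y,u)]=\frac{\pi^2}3-\ln^2\frac u{\bar u}-2\ln u\bar u-4 .
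\end{equation}
The total is minus the square bracket of Eq.~(\ref{rp}) at $s=\mu^2$, as it should be. This checks the $\Psi$-independent correction in Eq.~(\ref{phip}) together with Eq.~(\ref{chi}). The integrated formula (2.22) of Ref.~\cite{MV} keeps only the $\delta$-function term, and for that reason differs from Eq.~(\ref{rp}).

\subsection{Determination of the two-loop mixing}

The operator $O$ does not mix into two-quark operators at one loop. In the basis of Sec.~II, the most general form of its evolution for massless quarks is therefore
\begin{equation}
\mu^2\frac{d\Psi}{d\mu^2}=-a\,\HH\Psi+a^2(J+\ell)+O(a^3).
\label{rge}
\end{equation}
The function $J(\alpha)$ describes the mixing into total derivatives of $S_0$. The term $\ell$ is linear in $\Psi$ and in the Legendre moments of $\phi_p$ with $N\ge1$, so by Sec.~II it is $O(\Psi,a,\epsilon)$. Each moment of Eq.~(\ref{rge}) involves finitely many operators. The coefficients are independent of $\epsilon$ in minimal subtraction, and they are the same for a meson as for the ratio of correlators defined above.

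We first need a lower bound on $\HH$. The kernels $\HH_0$ and $\HH_1$ are self-adjoint for the weight $1/(\alpha_1\alpha_2\alpha_3^2)$. At total conformal spin $N+7/2$, the lowest eigenvalue of $\HH_0$ is $2h_{N+2}+1-1/(N+3)$ \cite{BBKT,DKM}. That it is the lowest also follows from the Perron--Frobenius theorem. On the monomials $(z_1-z_3)^k(z_3-z_2)^{N-k}$ the position-space kernel has non-positive off-diagonal entries, and the left eigenvector of Ref.~\cite{BBKT}, integration over $z_3$ between the quarks, is positive. Equation (\ref{eig}) with $l\le N$ gives $\HH_1\le2h_{N+1}+2/3$. For $N_c=3$, then,
\begin{equation}
\HH\ge3\Big(2h_{N+2}+1-\frac1{N+3}\Big)-\frac13\Big(2h_{N+1}+\frac23\Big)\ge\frac{91}9 ,
\label{gap}
\end{equation}
because the middle expression increases with $N$. Similarly $\HH>0$ for any $N_c\ge2$.

We now use the following result \cite{BMMS,BCM}. At the critical dimension $\epsilon=-\beta_0a-\beta_1a^2-\cdots$ the coupling does not run, and correlators of gauge-invariant operators are conformally invariant to all orders. In particular, operators from conformal families of different dimension have vanishing two-point functions at separated points.

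Since $\HH>0$ and $\hat E_N>0$ for $N\ge1$, the anomalous dimension of $S_0$ differs at order $a$ from all the others in our basis. Each local operator in $[O]$ is therefore a constant multiple of $\partial_+^N[S_0]$ plus operators whose scaling dimensions differ from that of $S_0$ by non-integers. The latter do not correlate with $S_0^\dagger$. At the critical point the ratio $\Psi$ is thus independent of $s$, and by dimensional analysis also of $\mu$.

The integral leading to Eq.~(\ref{chi}) is finite, so this ratio is $a\chi+O(a^2)$. Inserting it into Eq.~(\ref{rge}), whose left-hand side now vanishes, gives
\begin{equation}
J=\HH\chi .
\label{J}
\end{equation}
As $J$ does not depend on $\epsilon$, this holds in four dimensions.

To evaluate $J$ we use the integral form of the kernels (\ref{eig}). Let $x$ be the fraction of the pair momentum carried by its first member, and $\varphi(x)$ the amplitude at fixed momentum of the third parton. Then
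\begin{align}
\cH^0\varphi&=-x\int_x^1dy\,\frac{\varphi(y)/y-\varphi(x)/x}{y-x}-\bar x^k\int_0^xdy\,\frac{\varphi(y)/\bar y^k-\varphi(x)/\bar x^k}{x-y},\nonumber\\
2\cH^+\varphi&=x(1+\bar x)\int_x^1dy\,\frac{\varphi(y)}y+\bar x^2\int_0^xdy\,\frac{1+\bar y}{\bar y^2}\,\varphi(y),\nonumber\\
2\cH^-\varphi&=\bar x^2\int_{\bar x}^1dy\,\frac{\varphi(y)}y+x\int_0^{\bar x}dy\,\Big(2-x-\frac x{\bar y}\Big)\frac{\varphi(y)}{\bar y},
\end{align}
with $k=2$ for the pairs $(i3)$ and $k=1$ for the pair $(12)$. In every pair, each term of $\chi_0$ is proportional to $x\bar x$, $x\bar x/(b+\bar x)$ or $x\bar x/(b+x)$, with $b$ independent of $x$. All integrals then follow from partial fractions:
\begin{align}
F_1&\equiv(\cH^0_{13}-2\cH^+_{13})\chi_0\nonumber\\
&=-\frac{\alpha_1\alpha_3}{\bar\alpha_2}\ln\frac{\alpha_3}{\bar\alpha_2}
+\frac{\alpha_2^2+\alpha_1\alpha_3^2}{\bar\alpha_1}\ln\bar\alpha_1
-\alpha_2^2\Big(\frac1{\bar\alpha_1}-\frac{\alpha_3^2}{\bar\alpha_2^2}\Big)\ln\alpha_2,\nonumber\\
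F_2&\equiv2\cH^-_{13}\chi_0=\frac{\alpha_1^2}{\bar\alpha_2}\ln\frac{\alpha_1}{\bar\alpha_2}
+\frac{\alpha_2^2\alpha_3^2}{\bar\alpha_2^2}\ln\alpha_2-\bar\alpha_3^2\ln\bar\alpha_3,\nonumber\\
F_3&\equiv\cH^0_{12}\,\frac{\alpha_1\alpha_2\alpha_3}{\bar\alpha_1}
=\frac{\alpha_3}{\bar\alpha_1}\Big(\alpha_1\alpha_3\ln\frac{\bar\alpha_1}{\alpha_3}-\alpha_2\ln\bar\alpha_1\Big).
\end{align}
The two-loop mixing for all conformal spins is
\begin{equation}
J=2C_F\Big[N_cF_1-\frac{F_2+F_3}{N_c}\Big]+(\alpha_1\leftrightarrow\alpha_2).
\label{Jclosed}
\end{equation}

Direct integration gives $\int\Da\,F_1=11/216$, $\int\Da\,(F_2+F_3)=1/27$, and $\int\Da\,\alpha_3F_1=\int\Da\,\alpha_3(F_2+F_3)=7/576$. For $N_c=3$, omitting $\ell$, we obtain
\begin{equation}
\mu^2\frac{d\eta}{d\mu^2}=-\frac{91}9a\,\eta+\frac{182}{243}a^2,\qquad
\mu^2\frac{d(\eta\omega)}{d\mu^2}=-\frac{140}9a\,\eta\omega-\frac{112}{81}a^2 .
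\label{rgelow}
\end{equation}
The same numbers follow on multiplying the components $\eta=2/27$ and $\eta\omega=-4/45$ of $\chi$ by the eigenvalues $91/9$ and $140/9$. This checks the integrations. Since $J$ is independent of the masses, it enters the kaon equation unchanged, next to the one-loop mass terms of Ref.~\cite{BBL}.

\subsection{The behavior at large scales}

With one-loop running, $L=a(\mu)/a(\mu_0)$ and $\ell$ omitted, Eq.~(\ref{rge}) is solved by
\begin{equation}
\Psi(\mu)=a(\mu)\Psi_\infty+L^{\HH/\beta_0}\big[\Psi(\mu_0)-a(\mu_0)\Psi_\infty\big],\qquad
\Psi_\infty=\frac{\HH}{\HH-\beta_0}\,\chi .
\label{sol}
\end{equation}
For $2\le n_f\le16$ one has $0<\beta_0<91/9$. By Eq.~(\ref{gap}) the inverse then exists, and the second term falls faster than the first at every conformal spin.

Higher orders do not change the limit. Including them, $y=\Psi/a$ obeys
\begin{equation*}
\frac{dy}{d\ln a}=\Big(\frac{\HH}{\beta_0}-1\Big)(y-\Psi_\infty)+O(a)(1+|y|).
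\end{equation*}
For each moment this is a finite system with a positive matrix, so $y\to\Psi_\infty$ as $a\to0$ for any initial condition. In the chiral limit all moments of the three amplitudes are therefore asymptotically free of hadronic parameters at order $\alpha_s$. In particular,
\begin{equation}
\frac\eta a\to\frac{182}{27(91-9\beta_0)},\qquad
\omega\to-\frac{24}{13}\,\frac{91-9\beta_0}{140-9\beta_0},\qquad
\frac{\langle\xi_p^2\rangle-\frac13}a\to\frac{16}9+\frac{728}{27(91-9\beta_0)} .
\label{as}
\end{equation}
The limit of $\omega$ is $-0.31$, $-0.45$ and $-0.57$ for $n_f=3,4,5$. The normalized amplitude $\phi_3$ thus does not tend to $360\alpha_1\alpha_2\alpha_3^2$.

At twist two the leading hadronic parameter falls more slowly than $\alpha_s$, so the analogous term of Ref.~\cite{Muller} is subleading. Here it dominates. The approach to the limit is slow, however: for $n_f=3$ the relative correction to $\eta$ is of order $L^{10/81}$.

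\section{Numerical analysis}

The formulas above need only a few inputs, which we take at $\mu=1$ GeV with $\alpha_s=0.5$ and $n_f=3$. From Ref.~\cite{BBL} we use $f_{3\pi}=f_{3K}=(0.0045\pm0.0015)~{\rm GeV}^2$, $\omega_\pi=-1.5$ and, for $K^+$, $w_1=-0.036$. We choose $m_0^p=1.9$ GeV for both mesons, which corresponds to $m_u+m_d\approx9.6$ MeV and $m_u+m_s\approx128$ MeV. Then $\eta_\pi=0.018\pm0.006$ and $\eta_K=0.015\pm0.005$. We put $\rho_+=0.068$ and $\rho_-=-0.064$ for the kaon, and $\rho_\pm=0$ for the pion.

The results are listed in Table~\ref{tab}. For $\langle\xi_p^4\rangle$ we truncate $\Psi$ after $\omega$, which gives $12r_2=\frac{12}7\eta+\frac2{21}\eta\omega$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & & Ref.~\cite{HZW} & tree-level relations & this work\\
\hline
$\pi$ & $m_0^\sigma/m_0^p$ & $0.70$ & $1$ & $1.27$\\
 & $\langle\xi_p^2\rangle$ & $0.52\pm0.03$ & $0.405\pm0.024$ & $0.495\pm0.024$\\
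 & $\langle\xi_\sigma^2\rangle$ & $0.34\pm0.03$ & $0.235\pm0.012$ & $0.253\pm0.010$\\
 & $\langle\xi_p^4\rangle$ & $0.44\pm0.01$ & $0.264\pm0.021$ & $0.335\pm0.021$\\
\hline
$K$ & $m_0^\sigma/m_0^p$ & $0.67$ & $0.93$ & $1.20$\\
 & $\langle\xi_p^1\rangle$ & $-0.10\pm0.03$ & $-0.064$ & $-0.064$\\
 & $\langle\xi_\sigma^1\rangle$ & $-0.13\pm0.04$ & $-0.050$ & $-0.042$\\
 & $\langle\xi_p^2\rangle$ & $0.43\pm0.04$ & $0.373\pm0.020$ & $0.462\pm0.020$\\
\hline
\end{tabular}
\caption{\label{tab}Normalization constants and moments at about 1 GeV. In the last column $m_0^\sigma/m_0^p$ and $\langle\xi_p^2\rangle$ include $O(a^2)$. The other entries include $O(a)$, in both numerator and denominator for $\phi_\sigma$. Errors in the last two columns come from $\eta$ only.}
\end{table}

The radiative correction to $\langle\xi_p^2\rangle$ of the pion is $0.09$, of which $0.02$ is the $a^2$ term. It exceeds the quark-gluon contribution $4\eta=0.07$ and is several times its uncertainty.

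The ratio $m_0^\sigma/m_0^p$ is larger than one. The value $0.7$ of Ref.~\cite{HZW} was traced there to opposite signs of the dimension-six terms in the two sum rules. That difference is excluded by Eq.~(\ref{R2}) with $n=0$, which makes the lowest-order condensate terms equal in the chiral limit.

The effect of $J$ at low scales is moderate. Evolving with Eq.~(\ref{sol}) to $\alpha_s=0.3$, or $\mu\approx2$ GeV, gives $\eta_\pi=0.0111$ instead of $0.0101$, and $\eta\omega=-0.0127$ instead of $-0.0112$. The omitted term $\ell$ may be comparable in this range. At this scale $\langle\xi_p^2\rangle=0.43$ for the pion, against $0.37$ at leading order.

\section{Summary and discussion}

We have derived the $O(\alpha_s)$ relation (\ref{master}) between the two- and three-particle twist-3 amplitudes of the pion and kaon for all moments, and its all-order form (\ref{norm}) for the normalization and $\langle\xi_p^2\rangle$. We have also obtained the two-loop mixing (\ref{Jclosed}) of the three-particle amplitude with the pseudoscalar density. In the chiral limit this term replaces the power laws of one-loop evolution by the parameter-free behavior (\ref{sol}), (\ref{as}).

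Like all corrections beyond the leading order, these depend on the scheme. They apply to minimally subtracted operators. The tree-level relations can be restored by a finite redefinition of $\phi_{p,\sigma}$, and Eq.~(\ref{master}) is then the conversion formula. In either case the hard kernel must be computed in the same convention as the amplitudes.

Three limitations should be stated. The mixing $J$ is derived from conformal invariance at the critical point and has not been checked by a direct two-loop calculation. The homogeneous two-loop term $\ell$ and the two-loop mass terms are not determined here; they are needed for a complete next-to-leading evolution, although not for the limit (\ref{as}). Finally, $f_{3\pi}$ and $f_{3K}$ are taken from earlier sum rules. Equation (\ref{norm}) allows them to be extracted from a calculation of $\langle\xi_p^2\rangle$, for instance on the lattice. For an $\MS$ value at 1--2 GeV, the tree-level relation would overestimate them by about a factor of two.

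\end{document}
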